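\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\title{\Large\bfseries Curve Classes on Toric Complete Intersections\\
via the Lefschetz Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Skauli: if $X$ is a smooth complete
intersection of ample hypersurfaces $H_i$ in a smooth projective toric
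variety $Y$, with $\dim X\ge 3$ and $-K_Y-\sum H_i$ nef, then rational curves
generate $H_2(X,\Z)$. The curves are found by comparing two second Betti
numbers. The proof uses neither positivity of Chern classes nor toric Mori
theory.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $m$. The Integral
Hodge Conjecture for curves predicts that every class in $H^{2m-2}(X,\Z)$ of
Hodge type $(m-1,m-1)$ is an integral combination of classes of algebraic
curves. By Poincar\'e duality, it holds whenever curves generate $H_2(X,\Z)$.

Koll\'ar showed that the prediction fails for some hypersurfaces of large
degree in $\P^4$ \cite{Kol92}. In the positive direction, Voisin established
it for uniruled and for Calabi--Yau threefolds \cite{Voi06}. A recent preprint
of Hu and Wu \cite{HW26} treats all rationally connected varieties by analytic
methods. We are concerned with the following theorem of Skauli, which includes
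Calabi--Yau varieties of every dimension from three on.

\begin{theorem}[{\cite[Theorem 1.1]{Ska19}}]\label{thm:main}
Let $H_1,\dots,H_k$ be ample hypersurfaces in a smooth projective toric
variety $Y$ such that $-K_Y-\sum_i H_i$ is nef. Suppose that
$X=H_1\cap\dots\cap H_k$ is a smooth complete intersection with
$\dim X\ge 3$. Then the classes of rational curves in $X$ generate
$H_2(X,\Z)$. In particular, $X$ satisfies the Integral Hodge Conjecture for
curves.
\end{theorem}

The purpose of this paper is to give a simpler proof. It also recovers the
accompanying statement about effective classes.

\begin{proposition}[{\cite[Proposition 1.2]{Ska19}}]\label{prop:semigroup}
Under the same hypotheses, every curve in $Y$ is homologous to a sum of
rational curves lying in $X$.
\end{proposition}

We keep the outline of \cite{Ska19}, which in turn draws on Koll\'ar's
appendix to \cite{Bor91}. The group $H_2(X,\Z)\simeq H_2(Y,\Z)$ is generated
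by lines in the fibers of certain projective bundles $E\subset Y$, and a
dimension count suggests that $X$ contains such a line for each $E$. The
difficulty is to prove that the line exists. Skauli does so by showing that a
top Chern class on a relative Grassmannian is nonzero, using positivity for
nef $\mathbb{Q}$-twisted bundles, Schubert calculus and an inductive
perturbation argument.

Our replacement for this step is easily seen on a quintic threefold
$X=\{f=0\}\subset\P^4$. The condition that $f(su+tv)$ vanish identically in
$s$ and $t$ consists of six equations on $[u,v]\in\P^9$. By the Lefschetz
theorem, their zero set has second Betti number $b_2=1$. If $X$ contained no
line, the zero set would consist of linearly dependent pairs only. It would
then be $X\times\P^1$, which has $b_2=2$. The same argument works in any
projective bundle.

The space of pairs $[u,v]$ is the degree one case of the spaces of quasimaps
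used by Morrison and Plesser \cite{MP95} and Givental \cite{Giv98}. It is also
known that topology prevents a Segre product from being cut out by few
equations: see Bruns and Schw\"anzl \cite{BS90}, and Varbaro
\cite[Section 2]{Var12}, who uses $b_2$ for this purpose. We do not know of an
earlier use of this obstruction to produce lines.

Section~\ref{sec:prelim} constructs the bundles $E$ and recalls the Lefschetz
theorem. Skauli obtains the bundles from Casagrande's theory of contractible
classes \cite{Cas03}; we derive what is needed directly from the fan.
Section~\ref{sec:ci} contains the Betti number argument and the proof of
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We work over $\C$. Varieties are irreducible, and $\P(V)$ denotes the bundle
of one-dimensional subspaces of a vector bundle $V$.

Let $Y$ be a smooth projective toric variety of dimension $n$, given by a fan
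in a lattice $N$. We identify each cone with the set of primitive generators
of its rays, and write $D_x$ for the invariant divisor attached to a generator
$x$. We use the following standard facts, for which see
\cite[Chapters 3, 4, 6, 8 and 12]{CLS11}.
\begin{itemize}
\item We have $H_2(Y,\Z)=\Hom(\Pic Y,\Z)$ and $-K_Y=\sum_x D_x$. Every class
$\beta\in H_2(Y,\Z)$ satisfies $\sum_x (D_x\cdot\beta)\,x=0$ in $N$.
\item A set $R$ of generators is a cone if and only if
$Y_R=\bigcap_{x\in R}D_x$ is nonempty. In that case the intersection is
transverse, and $Y_R$ is the smooth toric variety whose fan consists of the
images in $N/\langle R\rangle$ of the cones containing $R$.
\item For a maximal cone $\sigma$, the divisors $D_x$ with $x\notin\sigma$
form a basis of $\Pic Y$. All coordinates of an ample class in this basis are
positive.
\end{itemize}
We write $(\beta_{\sigma,x})_{x\notin\sigma}$ for the dual basis of
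$H_2(Y,\Z)$.

\subsection{Minimal Classes of a Toric Variety}

The two lemmas of this subsection are a version of results of Casagrande
\cite[Theorem 4.1 and Corollary 2.4]{Cas03}. The condition that we call
admissibility, and the induction on degree, appear in the work of Kresch
\cite[Propositions 2.1 and 2.3]{Kre00}.

\begin{definition}
A nonzero class $\beta\in H_2(Y,\Z)$ is \emph{admissible} if
$R(\beta)=\{x: D_x\cdot\beta<0\}$ is a cone. An admissible class is
\emph{minimal} if it is not a sum of two or more admissible classes.
\end{definition}

Each $\beta_{\sigma,x}$ is admissible, since
$R(\beta_{\sigma,x})\subset\sigma$. So is the class of an irreducible curve,
since the curve lies in every $D_x$ that it meets negatively. If $\beta$ is
admissible and $\sigma\supset R(\beta)$ is a maximal cone, then
\begin{equation}\label{eq:expand}
\beta=\sum_{x\notin\sigma}(D_x\cdot\beta)\,\beta_{\sigma,x},
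\qquad\text{with all coefficients in }\Z_{\ge0}.
\end{equation}

\begin{lemma}\label{lem:generate}
The minimal classes generate $H_2(Y,\Z)$, and the class of every curve in $Y$
is a sum of minimal classes.
\end{lemma}

\begin{proof}
By \eqref{eq:expand}, a fixed ample divisor has positive degree on every
admissible class. Induction on this degree shows that every admissible class
is a sum of minimal ones. This applies to the members of a basis
$(\beta_{\sigma,x})$ and to irreducible curves.
\end{proof}

\begin{lemma}\label{lem:bundle}
Let $\gamma$ be a minimal class. There is a subvariety $E\simeq\P(V)$ of $Y$,
where $V$ is a vector bundle of rank $e\ge2$ on a smooth projective variety
$B$, such that the lines in the fibers of $E\to B$ have class $\gamma$ and
\[
\dim E+e\ \ge\ n-K_Y\cdot\gamma .
\]
\end{lemma}

\begin{proof}
Put $R=R(\gamma)$, $P=\{x:D_x\cdot\gamma>0\}$, $e=|P|$ and $E=Y_R$. Let
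$\sigma$ be any maximal cone containing $R$. By minimality,
\eqref{eq:expand} reads $\gamma=\beta_{\sigma,x}$ for some $x$. Thus $\sigma$
omits exactly one element $x$ of $P$, and $D_x\cdot\gamma=1$.

For $x'\in P\setminus\{x\}$, let $\sigma'$ be the other maximal cone
containing the wall $\sigma\setminus\{x'\}$. It contains $R$ and omits $x'$,
so by the previous paragraph it contains $x$, and $D_{x'}\cdot\gamma=1$. Hence
$\sigma'$ is obtained from $\sigma$ by replacing $x'$ with $x$. It follows
that the maximal cones containing $R$ are exactly the sets
\begin{equation}\label{eq:cones}
R\cup\tau\cup(P\setminus\{z\}),\qquad \tau\in T,\ z\in P,
\end{equation}
for some family $T$ of cones disjoint from $R\cup P$. The relation given by
$\gamma$ is $\sum_{z\in P}z=\sum_{y\in R}a_y y$, with integers $a_y\ge1$. A
generator outside $R$ cannot lie in the cone spanned by $R$, so $e\ge2$.
Moreover $-K_Y\cdot\gamma=e-\sum a_y\le e-|R|$ and $\dim E=n-|R|$, which gives
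the inequality.

The description \eqref{eq:cones} says that the fan of $E$ is that of a
$\P^{e-1}$-bundle. Indeed, in $N/\langle R\rangle$ the elements of $P$ sum to
zero, and the proper subsets of $P$ form the fan of $\P^{e-1}$ in the
sublattice $\Lambda$ that they span. For each $\tau\in T$ we have
$N/\langle R\rangle=\langle\tau\rangle\oplus\Lambda$, and the cones
$\tau\cup(P\setminus\{z\})$ form a product fan with support
$\operatorname{cone}(\tau)+\Lambda_\R$. So the images modulo $\Lambda$ of the
cones $\tau$ meet along faces and define a smooth complete toric variety $B$,
and $E\to B$ is a trivial $\P^{e-1}$-bundle over the affine chart of each
$\tau$. The subvariety $Y_{R\cup(P\setminus\{x\})}$ is a section, so $B$ is
projective. As $B$ is smooth, a Zariski locally trivial $\P^{e-1}$-bundle over
it has the form $\P(V)$ \cite[Exercise II.7.10]{Har77}.

Finally, $Y_{\sigma\cap\sigma'}$ is a line in the fiber $Y_{R\cup\tau}$, where
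$\tau=\sigma\setminus(R\cup P)$. Among the divisors $D_y$ with
$y\notin\sigma$ it meets only $D_x$, transversely and in one point. Its class
is therefore $\beta_{\sigma,x}=\gamma$. All lines in fibers are homologous,
because $B$ is connected.
\end{proof}

\subsection{The Lefschetz Theorem for Zero Sets}

We need the following well-known form of the Lefschetz theorem. We recall the
proof to make clear that the zero set may be singular, reducible or of excess
dimension.

\begin{lemma}\label{lem:lefschetz}
Let $W$ be a smooth projective variety of dimension $m$, and let $Z\subset W$
be the common zero set of $c$ sections of ample line bundles. Then
$H_2(Z,\Z)\to H_2(W,\Z)$ is surjective if $m-c\ge2$ and bijective if
$m-c\ge3$.
\end{lemma}

\begin{proof}
The complement $U=W\setminus Z$ is a union of $c$ affine open sets, whose
intersections are also affine. By the Andreotti--Frankel theorem
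\cite[Theorem 3.1.1]{Laz04}, a smooth affine variety of dimension $m$ has no
integral cohomology in degrees above $m$. The Mayer--Vietoris sequence and
induction on $c$ give $H^j(U,\Z)=0$ for $j\ge m+c$. By Lefschetz duality,
$H_j(W,Z;\Z)\simeq H^{2m-j}(U,\Z)=0$ for $j\le m-c$. Now use the long exact
sequence of the pair.
\end{proof}

\section{Complete intersections}\label{sec:ci}

It remains to find a line of each minimal class in $X$. This is a question
about zero sets in a projective bundle, and the toric structure plays no role
in it.

\subsection{Setup}

Let $V$ be a vector bundle of rank $e\ge2$ on a smooth projective variety $B$,
and consider
\[
\pi\colon E=\P(V)\to B,\qquad q\colon Q=\P(V\oplus V)\to B .
\]
A point $[u,v]$ of $Q$ is a pair of vectors in one fiber of $V$, not both
zero, up to a common scalar. Both bundles have fibers of positive dimension,
and
\begin{equation}\label{eq:Q}
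\dim Q=\dim E+e,\qquad b_2(Q)=b_2(B)+1=b_2(E).
\end{equation}

An ample line bundle on $E$ has the form $L=\sO_E(d)\otimes\pi^*M$, where
$d\ge1$ is its degree on the lines in the fibers. We set
$\widetilde L=\sO_Q(d)\otimes q^*M$. A section $g$ of $L$ is an $M$-valued
form of degree $d$ on $V$. In the expansion
\[
g(su+tv)=\sum_{j=0}^{d}g^{(j)}(u,v)\,s^{d-j}t^j,
\]
the $d+1$ coefficients $g^{(j)}$ are $M$-valued forms of degree $d$ on
$V\oplus V$, that is, sections of $\widetilde L$.

\begin{lemma}\label{lem:ample}
If $L$ is ample, then so is $\widetilde L$.
\end{lemma}

\begin{proof}
The construction commutes with tensor powers, so we may assume that $L$ is
very ample. The sections $g^{(j)}$, for all $g\in H^0(E,L)$ and all $j$, have
no common zero, since they include $g(u)$ and $g(v)$. They define a morphism
from $Q$ to a projective space. It suffices to show that this morphism is
injective, and hence finite.

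Suppose that $[u,v]$ and $[u',v']$ have the same image. After trivializing $M$
at the two base points, there is a scalar $\lambda\ne0$ with
$g(su+tv)=\lambda\,g(su'+tv')$ for all $g$, $s$ and $t$. Since $L$ is very
ample, for each $(s,t)$ the vectors $su+tv$ and $su'+tv'$ either both vanish
or define the same point of $E$. So the base points agree, and we have two
linear maps on $\C^2$ with the same kernel that are pointwise proportional.
Such maps are proportional, so $[u,v]=[u',v']$.
\end{proof}

\subsection{Betti Numbers and Lines}

The next proposition is the main step. When $B$ is a point it is the classical
existence theorem for lines on complete intersections; see \cite{DM98}.

\begin{proposition}\label{prop:lines}
Let $Z\subset E$ be the common zero set of sections $f_1,\dots,f_k$ of ample
line bundles, of degrees $d_1,\dots,d_k$ on the lines in the fibers. If
\begin{equation}\label{eq:count}
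\dim E+e\ \ge\ 3+\sum_{i=1}^k(d_i+1),
\end{equation}
then $Z$ contains a line in a fiber of $\pi$.
\end{proposition}

\begin{proof}
Consider
\[
F=\{[u,v]\in Q:\ f_i(su+tv)=0\text{ for all }i,s,t\}.
\]
It is cut out by the $\sum(d_i+1)$ sections $f_i^{(j)}$, and these are
sections of ample line bundles by Lemma~\ref{lem:ample}. By \eqref{eq:Q},
\eqref{eq:count} and Lemma~\ref{lem:lefschetz},
\begin{equation}\label{eq:F}
b_2(F)=b_2(Q)=b_2(E).
\end{equation}

Next we check that $b_2(Z)\ge b_2(E)$; in particular, $Z$ is nonempty.
Substituting $e=\dim E-\dim B+1$ and $d_i\ge1$ in \eqref{eq:count} gives
\[
2(\dim E-k)\ge\dim B+2 .
\]
If $\dim B>0$, then $\dim E-k\ge2$ and Lemma~\ref{lem:lefschetz} applies. If
$B$ is a point, then $E$ is a projective space of dimension at least $k+1$, so
$Z$ contains a projective curve and $b_2(Z)\ge1=b_2(E)$.

Suppose now that $Z$ contains no line in a fiber. Then $u$ and $v$ are
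linearly dependent for every $[u,v]\in F$. The dependent pairs form the image
of the Segre embedding
\[
E\times\P^1\hookrightarrow Q,\qquad ([w],[a:b])\mapsto[aw,bw],
\]
and $f_i(saw+tbw)=(sa+tb)^{d_i}f_i(w)$. Hence $F$ is homeomorphic to
$Z\times\P^1$. The K\"unneth formula gives
\[
b_2(F)=b_2(Z)+b_0(Z)>b_2(E),
\]
which contradicts \eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and
Proposition~\ref{prop:semigroup}]
Let $\gamma$ be a minimal class, let $E\to B$ be the bundle of
Lemma~\ref{lem:bundle}, and put $d_i=H_i\cdot\gamma$. We have
$n=\dim X+k\ge3+k$, and nefness of $-K_Y-\sum H_i$ gives
$-K_Y\cdot\gamma\ge\sum d_i$. Therefore
\[
\dim E+e\ \ge\ n-K_Y\cdot\gamma\ \ge\ 3+\sum_{i=1}^k(d_i+1).
\]
Apply Proposition~\ref{prop:lines} to the restrictions to $E$ of the equations
of the $H_i$. It shows that $X\cap E$ contains a line in a fiber, which is a
smooth rational curve of class $\gamma$.

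By Lemma~\ref{lem:generate}, the curves obtained in this way generate
$H_2(Y,\Z)$, and every curve in $Y$ is homologous to a sum of them. By
Lemma~\ref{lem:lefschetz}, the map $H_2(X,\Z)\to H_2(Y,\Z)$ is an isomorphism,
so they generate $H_2(X,\Z)$ as well. The Integral Hodge Conjecture for curves
follows by Poincar\'e duality.
\end{proof}

\subsection{Example}

Let $X\subset Y=\P^1\times\P^3$ be a smooth hypersurface of bidegree $(2,4)$,
a Calabi--Yau threefold. There are two minimal classes. For both of them
$E=Y$, with one of the two projections as the bundle map, and
$b_2(X\times\P^1)=3$.

For the projection to $\P^3$, the set $F$ is cut out by three ample divisors
in $Q=\P^3\times\P^3$. For the projection to $\P^1$, it is cut out by five
ample divisors in $Q=\P^1\times\P^7$. In both cases $b_2(F)=2$, so $F$ is
larger than $X\times\P^1$, and $X$ contains a line of the given class.

In the second case the fibers of $X\to\P^1$ are quartic surfaces. For a single
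quartic we would have five equations in $\P^7$, and
Lemma~\ref{lem:lefschetz} would give only $b_2(F)\ge1$. This agrees with the
fact that a general quartic surface contains no line. The base supplies the
one missing dimension.

\end{document}
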